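\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dimM}{\operatorname{\overline{\dim}_{M}}}
\newcommand{\dimp}{\operatorname{\dim_{P}}}
\newcommand{\BDim}{\operatorname{\overline{Dim}}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
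\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Packing Dimension Profiles and Set-Indexed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan, Schilling and Xiao expressed the Minkowski and packing dimensions of the images of a L\'evy process as dimension profiles. For each of their two formulas, we characterize the Vapnik--Chervonenkis classes on which it holds for all set-indexed L\'evy processes. In particular, both formulas hold for arbitrary L\'evy sheets, additive L\'evy processes and L\'evy--Chentsov fields.
\end{abstract}

\section{Introduction}

Let $M$ be an $\R^d$-valued L\'evy noise on a measure space $(S,m)$. This means that $M$ is additive, gives independent values to disjoint sets, and satisfies $\E\ee^{i\xi\cdot M(B)}=\ee^{-m(B)\Psi(\xi)}$ for a L\'evy exponent $\Psi$. We allow $S$ to consist of finitely many parts, each with its own exponent. A family $\{A_t\}_{t\in T}$ of subsets of $S$ then defines a \emph{set-indexed L\'evy process} \cite{AF,BP},
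\[
 X(t):=M(A_t)\qquad(t\in T).
\]
The intervals $[0,t]$ give the ordinary L\'evy processes. Their three classical $N$-parameter versions arise as follows.
\begin{itemize}
\item The \emph{L\'evy sheet}: $A_t=\prod_j[0,t_j]\subset\R_+^N$.
\item The \emph{additive L\'evy process} $X_1(t_1)+\dots+X_N(t_N)$: $S$ consists of $N$ half-lines, and $A_t$ meets the $j$th in $[0,t_j]$.
\item The \emph{L\'evy--Chentsov field}: $S$ is the space of hyperplanes of $\R^N$ with its invariant measure, and $A_t$ consists of those that separate $0$ from $t$; see \cite{DJ}. Gaussian noise gives L\'evy's Brownian motion.
\end{itemize}

Write $\dimM$ and $\dimp$ for upper Minkowski and packing dimension. For an ordinary L\'evy process and a bounded Borel set $F\subset\R_+$, Khoshnevisan, Schilling and Xiao \cite[Theorem 2.7]{KSX} proved that
\begin{align}
 \dimM X(F)&=\BDim_\kappa F\qquad\text{a.s.},\label{eq:M}\\
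 \dimp X(F)&=\Dim_\kappa F\qquad\text{a.s.}\label{eq:P}
\end{align}
The profiles on the right generalize those of Falconer and Howroyd \cite{FH,Howroyd}. They are built from the probabilities $\Pp\{|X(t)-X(s)|<\e\}$ alone, so they make sense for any random field. We ask how far \eqref{eq:M} and \eqref{eq:P} extend. The closest earlier work falls into two cases.
\begin{description}
\item[Case 1.] Time is one-dimensional, and one can stop the process when it first enters a ball. This is the setting of \cite{KSX}, and of the results of Taylor \cite{Taylor} and Khoshnevisan and Xiao \cite{KXa} on the range.
\item[Case 2.] The field has a modulus of continuity that matches its small-ball probabilities. This covers fractional Brownian motion \cite{Xiao,KXb,Falconer} and the H\"older fields of Shieh and Xiao \cite{SX}. Balka \cite{Balka} treats continuous Gaussian fields with drift.
\end{description}
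Shieh and Xiao point out that the method of \cite{KSX} rests on the strong Markov property, and they leave open the packing dimension of images of more general fields. Set-indexed L\'evy processes belong to neither case: in general they have jumps, no scaling, and no first entrance times.

We answer the question completely when $\{A_t\}$ is a Vapnik--Chervonenkis (VC) class. Take finitely many of the sets $A_t$ whose pairwise symmetric differences have measure at most $h$. Measure the set of points that lie in some, but not all, of them. Theorem \ref{th:main} says the following.
\begin{itemize}
\item Formula \eqref{eq:M} holds for all noises and all $F$ \emph{if and only if} this measure is always at most $h^{1-o(1)}$.
\item Formula \eqref{eq:P} holds for all noises and all analytic $F$ \emph{if and only if}, for every $\delta>0$, $T$ is a countable union of pieces on each of which this measure is $O(h^{1-\delta})$.
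\end{itemize}
When $S$ has several parts, the test is applied to each part. The theorem also allows an arbitrary Borel drift, and it gives the covering numbers at every small scale. Three corollaries illustrate it. In the first, $\cN_\e$ is the box-counting number and $Z_\e$ is the minimal energy \eqref{eq:Z}.

\begin{corollary}\label{co:fields}
Let $X$ be a L\'evy sheet, an additive L\'evy process or a L\'evy--Chentsov field, with arbitrary exponents. Then \eqref{eq:M} and \eqref{eq:P} hold for every nonempty bounded analytic set $F$ of parameters. Moreover, almost surely,
\[
 \log\cN_\e(X(F))=-\log Z_\e(F)+O(\log\log(1/\e))\qquad(\e\downarrow0).
\]
\end{corollary}

\begin{corollary}\label{co:sym}
Suppose that all the exponents equal one real function $\Psi$, and let $F\subset(0,\infty)^N$ be analytic. Then the almost sure value of $\dimp X(F)$ is the same for the three fields. If $\Psi(\xi)=\|\xi\|_2^\alpha$, this value is $\alpha\Dim^{\rm FH}_{d/\alpha}F$, where $\Dim^{\rm FH}$ is the Falconer--Howroyd profile. For general real $\Psi$ and $F$ of positive Lebesgue measure, it is
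\begin{equation}\label{eq:range}
 d-\varliminf_{R\to\infty}\frac1{\log R}\log\int_{|\xi|\le R}\frac{\dd\xi}{(1+\Psi(\xi))^N}.
\end{equation}
\end{corollary}

The two formulas already behave differently for the increments of an ordinary L\'evy process.

\begin{corollary}\label{co:incr}
Let $L$ be a L\'evy process and $X(a,b):=L(b)-L(a)$ for $0\le a\le b\le1$. Then \eqref{eq:P} holds for every analytic $F$. However, there are a subordinator $L$ and a compact $F$ such that $\BDim_\kappa F=0<\dimM X(F)$ a.s.
\end{corollary}

\begin{remark}
The main new tool is Proposition \ref{pr:max}, a maximal inequality that takes the place of the Markov property. Several other ingredients are borrowed. Integration over the position of the target comes from \cite{KXZ,KSX}. Equilibrium potentials are used to count boxes in \cite{Falconer}, and the category arguments go back to Tricot \cite{Tricot}. Lemma \ref{lem:chaos} is an estimate of the kind used for $U$-processes \cite{AG}. Bounding local entropy through the region where sets disagree is familiar from empirical processes \cite{Alexander,GK}. We do not treat classes of infinite VC dimension, and we do not claim that our logarithmic factors are optimal.
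\end{remark}

\section{Preliminaries and the main result}

Throughout, $|x|$ is the $\ell^\infty$ norm, and $\cN_\e(E)$ is the number of half-open cubes of the $\e$-mesh that meet $E\subset\R^d$. Thus $\dimM E=\varlimsup_{\e\downarrow0}\log\cN_\e(E)/\log(1/\e)$. By \cite{Tricot}, $\dimp E$ is the infimum of $\sup_n\dimM E_n$ over countable covers of $E$ by compact sets. The Cauchy--Schwarz inequality shows that every finitely supported probability measure $\sigma$ satisfies
\begin{equation}\label{eq:CS}
 \sigma(E)^2\le\cN_\e(E)\cdot(\sigma\otimes\sigma)\{(x,y):|x-y|<\e\}.
\end{equation}

\subsection{Set-indexed L\'evy processes}

Let $(S,\mathcal S,m)$ be a finite measure space with a measurable partition $S_1,\dots,S_k$, and put $m_j:=m(\cdot\cap S_j)$. Let $T$ be a compact metric space and $\{A_t\}_{t\in T}\subset\mathcal S$. Define
\[
 \varrho_j(s,t):=m_j(A_s\sd A_t),\qquad \varrho:=\varrho_1+\dots+\varrho_k.
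\]
Our standing assumptions are:
\begin{itemize}
\item[(A1)] $\{A_t\}$ has VC dimension at most $v$, where $1\le v<\infty$. That is, there is no set of $v+1$ points on which the $A_t$ cut out all subsets.
\item[(A2)] $\varrho$ is continuous on $T\times T$.
\item[(A3)] There is a countable $T_0\subset T$ such that each $\1_{A_t}$ is the pointwise limit of a sequence $\1_{A_{t_l}}$ with $t_l\in T_0$.
\end{itemize}
Condition (A3) is the usual measurability assumption. Condition (A1) is needed if even the Gaussian process is to be regular for every choice of $m$; see \cite[Chapter 6]{Dudley}.

A \emph{L\'evy noise} is specified by arbitrary L\'evy exponents $\Psi_1,\dots,\Psi_k$ on $\R^d$ through
\[
 \E\ee^{i\xi\cdot M(B)}=\exp\Big(-\sum_jm_j(B)\Psi_j(\xi)\Big).
\]
We write $\psi_j:=\operatorname{Re}\Psi_j\ge0$. Let $b_j$ and $\Pi_j$ be the drift and L\'evy measure of $\Psi_j$. Let $W$ be the Gaussian part of the noise, and $\eta$ an independent Poisson process on $S\times\R^d$ with intensity $\sum_jm_j\otimes\Pi_j$. We realize $M(B)$ as the limit in probability, as $\delta\downarrow0$, of
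\[
 M_\delta(B):=\sum_jm_j(B)\Big(b_j-\int_{\delta<|x|\le1}x\,\Pi_j(\dd x)\Big)+W(B)+\sum_{(u,x)\in\eta,\ |x|>\delta}x\1_B(u).
\]
Lemma \ref{lem:paths} shows that $M_\delta(A_t)$ converges a.s., uniformly in $t$, along a sequence of values of $\delta$. The limit is our process $X(t)$. It is bounded and continuous in probability. For $A_t=[0,t]$ it is the usual right-continuous version.

\subsection{Dimension profiles}

For $z=(t,x)\in T\times\R^d$ put $Y(z):=X(t)+x$. We study $Y(\Gamma)$ for nonempty nonrandom sets $\Gamma\subset T\times\R^d$, and we identify $F\subset T$ with $F\times\{0\}$. If $\Gamma$ is the graph of $f:F\to\R^d$, then $Y(\Gamma)=(X+f)(F)$. Set
\[
 \kappa_\e(z,z'):=\Pp\{|Y(z)-Y(z')|<\e\},\qquad
 \cE_\e(\nu):=\iint\kappa_\e\,\dd\nu\,\dd\nu,
\]
and
\begin{equation}\label{eq:Z}
 Z_\e(\Gamma):=\inf\{\cE_\e(\nu):\nu\text{ a finitely supported probability measure on }\Gamma\}.
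\end{equation}
Allowing all Borel probability measures $\nu$ does not change the infimum, because the empirical measure of $n$ samples from $\nu$ has mean energy at most $\cE_\e(\nu)+1/n$. If $\Gamma$ is bounded, then $Y(\Gamma)$ lies in a fixed cube with probability at least $1/2$, and \eqref{eq:CS} gives $Z_\e(\Gamma)\ge c\e^d$ for $\e\le1$.

\begin{definition}
The \emph{box-dimension profile} of a bounded set, and the \emph{packing dimension profile} of any set, are
\[
 \BDim_\kappa\Gamma:=\varlimsup_{\e\downarrow0}\frac{\log Z_\e(\Gamma)}{\log\e},\qquad
 \Dim_\kappa\Gamma:=\inf\sup_n\BDim_\kappa\Gamma_n.
\]
The infimum is over countable covers of $\Gamma$ by bounded sets $\Gamma_n$.
\end{definition}

Both profiles are monotone, and $\Dim_\kappa$ is $\sigma$-stable. By the next lemma the sets $\Gamma_n$ can be taken closed, so for ordinary L\'evy processes these are the profiles of \cite{KSX}.

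\subsection{A relation to Hilbert space}

As in \cite{KXa,KSX}, it helps to smooth the kernel. Let
\[
 w_\e(\xi):=\e^d\prod_{l=1}^d(1-\e|\xi_l|)^+,\qquad
 \mathcal H_\e:=L^2(\Pp\otimes w_\e(\xi)\,\dd\xi),\qquad
 \phi_z(\xi):=\ee^{i\xi\cdot Y(z)}.
\]

\begin{lemma}\label{lem:energy}
For finitely supported $\nu$, and with constants that depend only on $d$,
\[
 \cE_\e(\nu)\asymp\cE_{3\e}(\nu)\asymp\Big\|\int\phi_z\,\nu(\dd z)\Big\|_{\mathcal H_\e}^2.
\]
Consequently $Z_{3\e}(\Gamma)\asymp Z_\e(\Gamma)\asymp Z_\e(\overline\Gamma)$.
\end{lemma}

\begin{proof}
Suppose that $c\1_{\{|x|<1\}}\le g(x)\le C\prod_l(1+x_l^2)^{-1}$. Then every finite measure $\sigma$ satisfies
\begin{equation}\label{eq:cubes}
 \iint g\Big(\frac{x-y}\e\Big)\sigma(\dd x)\,\sigma(\dd y)\asymp\sum_R\sigma(R)^2,
\end{equation}
where $R$ runs over the $\e$-mesh. For the lower bound, keep only pairs in the same cube. For the upper bound, use $2\sigma(R)\sigma(R')\le\sigma(R)^2+\sigma(R')^2$ and the summability of the majorant. Apply this to $\sigma=\nu\circ Y^{-1}$ and to the three functions $\1_{\{|x|<1\}}$, $\1_{\{|x|<3\}}$ and $\widehat{w_1}(x)=\prod_l2(1-\cos x_l)/x_l^2$, and take expectations. The statement about closures follows because $z\mapsto\phi_z\in\mathcal H_\e$ is continuous.
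\end{proof}

\subsection{Disagreement exponents}

For a finite nonempty $Q\subset T$, let $\diam_jQ$ be its $\varrho_j$-diameter, and let
\[
 D(Q):=\bigcup_{t\in Q}A_t\setminus\bigcap_{t\in Q}A_t.
\]
For any $q\in Q$ we also have $D(Q)=\bigcup_{t\in Q}(A_t\sd A_q)$.

\begin{definition}
For $F\subset T$ and $h>0$, put
\[
 \theta_F(h):=1\vee\max_{j\le k}\ \sup_{Q\subset F\text{ finite}}\frac{m_j(D(Q))}{h\vee\diam_jQ}.
\]
The \emph{disagreement exponent} of $F$ and its regularization are
\[
 \vartheta(F):=\varlimsup_{h\downarrow0}\frac{\log\theta_F(h)}{\log(1/h)},\qquad
 \vartheta^*(F):=\inf\Big\{\sup_n\vartheta(F_n):F\subset\bigcup_{n\ge1}F_n\Big\}.
\]
\end{definition}

The function $\theta_F$ is a variant of Alexander's capacity function \cite{Alexander}, known in learning theory as the disagreement coefficient \cite{Hanneke}. It does not depend on the exponents $\Psi_j$. Both $\vartheta$ and $\vartheta^*$ are monotone with values in $[0,1]$, and $\vartheta^*$ is $\sigma$-stable. By (A2), $\vartheta(\overline F)=\vartheta(F)$. For $q\in Q$ and $q'\in Q'$ we have $D(Q\cup Q')\subset D(Q)\cup D(Q')\cup(A_q\sd A_{q'})$. Hence $\theta_{F\cup F'}\le\theta_F+\theta_{F'}+1$, and
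\begin{equation}\label{eq:finstab}
 \vartheta(F\cup F')=\vartheta(F)\vee\vartheta(F').
\end{equation}

\subsection{The main theorem and its corollaries}

\begin{theorem}\label{th:main}
Assume {\rm(A1)--(A3)}, and fix $d\ge1$.
\begin{itemize}
\item[\rm(a)] If $\vartheta(T)=0$, then for every L\'evy noise and every bounded $\Gamma\subset T\times\R^d$, almost surely,
\begin{equation}\label{eq:scales}
 \log\cN_\e(Y(\Gamma))=-\log Z_\e(\Gamma)+O\big(\log\log(1/\e)+\log\theta_T(\e^5)\big)\qquad(\e\downarrow0).
\end{equation}
In particular $\dimM Y(\Gamma)=\BDim_\kappa\Gamma$ a.s., and the lower Minkowski dimension of $Y(\Gamma)$ is a.s.\ $\varliminf_{\e\downarrow0}\log Z_\e(\Gamma)/\log\e$.
\item[\rm(b)] If $\vartheta^*(T)=0$, then for every L\'evy noise and every analytic $\Gamma\subset T\times\R^d$,
\[
 \dimp Y(\Gamma)=\Dim_\kappa\Gamma\qquad\text{a.s.}
\]
\item[\rm(c)] If $\vartheta(T)>0$, then there are a L\'evy noise and a compact $F\subset T$ such that $\BDim_\kappa F=0<\dimM X(F)$ a.s.
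\item[\rm(d)] If $\vartheta^*(T)>0$, then there are a L\'evy noise and a compact $F\subset T$ such that $\Dim_\kappa F=\BDim_\kappa F=0<\dimp X(F)$ a.s.
\end{itemize}
\end{theorem}

For the intervals $A_t=[0,t]$ we have $\theta_T\equiv1$, so (a) and (b) contain the theorem of \cite{KSX}. The proof occupies Section \ref{sec:proof}. First we show that case (d) occurs, and derive the corollaries.

\begin{example}
Let $a_n:=2^{2^n}$ and $T:=\prod_{n\ge1}\{1,\dots,a_n\}$. Let $A_t$ be the set of nonempty finite prefixes of $t$, and $S$ the set of all such words. Give each word of length $n$ the mass $a_n^{-3}$. Then $m(S)<\infty$, because $a_1\cdots a_n\le a_n^2$, and (A1)--(A3) hold with $v=1$. The process $X$ is a branching random walk. If $Q$ consists of $a_n$ sequences that differ only in the $n$th letter, then $\diam Q\le4a_n^{-3}$ and $m(D(Q))\ge a_n^{-2}$. Every cylinder therefore has $\vartheta\ge1/3$, and Baire's theorem gives $\vartheta^*(T)\ge1/3$.
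\end{example}

\begin{proof}[Proof of Corollary \ref{co:fields}]
A dilation of the parameters only multiplies the exponents by constants. So we may take $T=[0,1]^N$ for the first two fields, and the Euclidean unit ball for the third. It suffices to check (A1)--(A3) and to bound $\theta_T(h)$ by a power of $\log(1/h)$.

For the first two fields, (A1) holds with $v=N$, (A2) is clear, and (A3) follows by rational approximation from above. For the additive process, $k=N$ and $m_j(D(Q))=\diam_jQ$, so $\theta_T\equiv1$.

For the sheet, let $q\in Q$ and $\diam Q\le r\le1$. Suppose that $u\in A_t\sd A_q$ with $t\in Q$. Choose $j$ with $q_j<u_j$ if $u\in A_t$, and with $t_j<u_j$ if $u\in A_q$. Consider the box whose $j$th side is the open interval between $u_j$ and $q_j$, and whose other sides are $[0,u_l]$. It lies in $A_t\sd A_q$. Hence
\[
 D(Q)\subset\bigcup_j\Big\{u\in[0,1]^N:|u_j-q_j|\prod_{l\ne j}u_l\le r\Big\}.
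\]
This set has measure $O(r\log^{N-1}(2/r))$, so $\theta_T(h)=O(\log^{N-1}(2/h))$.

For the L\'evy--Chentsov field, $S=\mathbf S^{N-1}\times(0,1]$ with the product measure, and $A_t=\{(a,r):r<a\cdot t\}$. These sets are traces of half-spaces, so (A1) holds. Also $\varrho(s,t)=c\|s-t\|_2$. Rational points $t_l=(1-1/l)t+o(1/l)$ give (A3). Finally, $D(Q)\subset\{(a,r):|r-a\cdot q|\le\max_{t\in Q}\|t-q\|_2\}$, so $\theta_T$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sym}]
By $\sigma$-stability we may assume that $F\subset[1/a,a]^N$ for some $a>1$. On this cube $\varrho(s,t)\asymp|s-t|$ for all three fields. Apply \eqref{eq:cubes} in $\R^N$. It shows that replacing $\lambda$ by a fixed multiple of $\lambda$ changes $\iint\ee^{-\lambda|s-t|}\,\dd\nu\,\dd\nu$ by a bounded factor, uniformly in $\lambda\ge0$ and $\nu$. Lemma \ref{lem:energy} now gives, for every subset $E$ of the cube,
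\[
 Z_\e(E)\asymp\inf_\nu\int\Big(\iint\ee^{-|s-t|\Psi(\xi)}\,\nu(\dd s)\,\nu(\dd t)\Big)w_\e(\xi)\,\dd\xi.
\]
As before, $\nu$ may range over all Borel probability measures on $E$. The right side is the same for the three fields, which proves the first claim.

In the stable case $\kappa_\e(s,t)\asymp(1\wedge\e^\alpha/|s-t|)^{d/\alpha}$. Thus $\Dim_\kappa F$ is $\alpha$ times Howroyd's packing profile of order $d/\alpha$; see \cite[Section 2.4]{KXb}. On analytic sets that profile equals $\Dim^{\rm FH}_{d/\alpha}$, by \cite[Theorem 1.1]{KXb}.

By \eqref{eq:cubes}, the inner double integral is always at least $c(1+\Psi(\xi))^{-N}$. It is at most $C(1+\Psi(\xi))^{-N}$ when $\nu$ is normalized Lebesgue measure on a compact set of positive measure. Every such subset of the cube therefore has box-dimension profile \eqref{eq:range}. If $F$ has positive measure, then so does some member of any countable compact cover of $F$. This proves the last claim.
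\end{proof}

\begin{proof}[Proof of Corollary \ref{co:incr}]
The intervals $A_{(a,b)}=(a,b]$ satisfy (A1)--(A3) with $v=2$. A partition of $(0,1]$ into $n\ge2$ equal intervals gives $\diam Q=2/n$ and $m(D(Q))=1$. Hence $\vartheta(T)=1$. On the diagonal all the sets are empty. On $\{b-a\ge1/n\}$, the bound $\diam Q<2/n$ forces the intervals to overlap, and then $m(D(Q))\le2\diam Q$. So $\theta$ is bounded on each of these pieces, and $\vartheta^*(T)=0$. Apply (b) and (c). The noise constructed in the proof of (c) is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We use two facts about a class of VC dimension at most $v$. By the Sauer--Shelah lemma \cite{Dudley}, it cuts out at most $(n+1)^v$ subsets of any $n$ points. Haussler \cite{Haussler} proved that, for any probability measure $\pi$ and $0<r\le1$, a subfamily with $\pi(A\sd A')>r$ for all distinct members has cardinality at most
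\begin{equation}\label{eq:Haussler}
 \ee(v+1)(2\ee/r)^v\le(30/r)^v.
\end{equation}
The VC dimension does not increase under restriction to a subset, or under symmetric difference with a fixed set.

\begin{lemma}\label{lem:chaos}
Let $\mathcal B$ be a family of subsets of a finite set, of VC dimension at most $v$. Let $\tau_l$ be independent uniform signs, and $\tau_I:=\prod_{l\in I}\tau_l$. There is an absolute constant $C_0\ge1$ such that, for all $n\ge1$ and all complex numbers $f_I$,
\[
 \E\max_{B\in\mathcal B}\Big|\sum_{I\subset B,\ \#I=n}f_I\tau_I\Big|^2\le(C_0v)^n\,n!\sum_{\#I=n}|f_I|^2.
\]
\end{lemma}

\begin{proof}
Normalize so that $\sum_{\#I=n}|f_I|^2=1$, and call the inner sum $R_B$. Define a probability measure by $\pi\{l\}:=n^{-1}\sum_{I\ni l}|f_I|^2$. A set $I$ that is contained in exactly one of $B$ and $B'$ meets $B\sd B'$. Hence
\[
 \E|R_B-R_{B'}|^2\le n\,\pi(B\sd B').
\]
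For $l\ge0$ choose a maximal subfamily with pairwise $\pi$-distances greater than $4^{-l}$, and let $B^l$ be a member nearest to $B$. The set $B^0$ does not depend on $B$, and $R_{B^l}=R_B$ for large $l$. By \eqref{eq:Haussler}, for $l\ge1$ there are at most $(30\cdot4^l)^{2v}\le\ee^{10vl}$ differences $R_{B^l}-R_{B^{l-1}}$. Each has $L^2$ norm at most $\sqrt{5n}\,2^{-l}$.

Bonami's inequality \cite{Bonami} states that $\|R\|_p\le(p-1)^{n/2}\|R\|_2$ for $p\ge2$ and polynomials $R$ of degree $n$ in independent signs. Bound the maximum by the $\ell^p$ norm, with $p=10vl$. Since $l^n\le n!\,\ee^l$, we get
\[
 \Big\|\max_B|R_{B^l}-R_{B^{l-1}}|\Big\|_2\le\ee(10vl)^{n/2}\sqrt{5n}\,2^{-l}
 \le\ee\sqrt{5n}\,(10v)^{n/2}\sqrt{n!}\,(\sqrt\ee/2)^l.
\]
Sum over $l\ge1$ and add $\|R_{B^0}\|_2\le1$.
\end{proof}

The next lemma constructs $X$ and shows that it is continuous modulo a countable group. This will allow us to use Baire's theorem in spite of the jumps. Let $\cJ$ be the countable subgroup of $\R^d$ generated by the jump sizes $\{x:(u,x)\in\eta\}$.

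\begin{lemma}\label{lem:paths}
There are a version of $\{W(A_t)\}$ and a sequence $\delta_n\downarrow0$ for which the following hold almost surely.
\begin{itemize}
\item[\rm(i)] $M_{\delta_n}(A_t)$ converges uniformly on $T$ to a bounded function $X(t)$. If $\1_{A_{t_l}}\to\1_{A_t}$ pointwise, then $X(t_l)\to X(t)$.
\item[\rm(ii)] Whenever $t_l\to t$ in $T$ and $X(t_l)\to y$, we have $y\in X(t)+\cJ$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Haussler}, $(T,\sqrt\varrho)$ has polynomial covering numbers. Dudley's entropy theorem \cite{Dudley} gives a bounded, uniformly $\varrho$-continuous version of $W(A_t)$. Each $M_\delta(A_t)$ is then bounded and has the continuity property in (i). By (A3), suprema over $T$ below equal suprema over $T_0$.

For $\delta'<\delta\le1$, the difference $M_{\delta'}(A_t)-M_\delta(A_t)$ is a centered Poisson sum. Subtracting an independent copy can only increase the second moment of its supremum. The result has the law of $\sum_l\tau_lx_l\1_{A_t}(u_l)$, where the $(u_l,x_l)$ form a Poisson process of twice the intensity and the signs are independent. Lemma \ref{lem:chaos} with $n=1$, applied conditionally, gives
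\[
 \E\sup_t|M_{\delta'}(A_t)-M_\delta(A_t)|^2\le C\sum_j\int_{|x|\le\delta}|x|^2\,\Pi_j(\dd x).
\]
Choose $\delta_n$ so that the right side is at most $4^{-n}$. This proves (i).

For (ii) we may normalize $m(S)=1$. Put $p:=2v+1$ and $\mathcal C:=\{A_s\sd A_t:s,t\in T_0\}$. Let $E\subset S^p$ consist of the $p$-tuples that are contained in members of $\mathcal C$ of arbitrarily small measure. We claim that $m^{\otimes p}(E)=0$.

Sample $u_1,\dots,u_n$ independently from $m$, and fix a set $I$ of $p$ indices. If $(u_l)_{l\in I}\in E$, take the first member of $\mathcal C$, in a fixed enumeration, that contains these points and has measure less than $1/(2n)$. With conditional probability at least $1/2$, it contains no $u_l$ with $l\notin I$. Since $\mathcal C$ cuts out at most $(n+1)^{2v}$ sets of indices,
\[
 \tfrac12\tbinom np\,m^{\otimes p}(E)\le(n+1)^{2v}.
\]
Letting $n\to\infty$ proves the claim. It follows that, almost surely, no $p$ points of $\eta$ have locations that form a tuple in $E$.

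Now suppose that $t_l\to t$ and $X(t_l)\to y$. Along a subsequence, $\1_{A_{t_l}}(u)-\1_{A_t}(u)$ converges to some $\sigma(u)\in\{0,\pm1\}$ for every $(u,x)\in\eta$. If $p$ points had $\sigma(u)\ne0$, they would lie in $A_{t_l}\sd A_t$ for all large $l$. By (A2) and (A3) they would form a tuple in $E$. So fewer than $p$ points have $\sigma(u)\ne0$. For each $\delta$,
\[
 M_\delta(A_{t_l})-M_\delta(A_t)\longrightarrow\sum_{(u,x)\in\eta,\ |x|>\delta}\sigma(u)x.
\]
Uniform convergence gives $y-X(t)=\sum_{(u,x)\in\eta}\sigma(u)x\in\cJ$.
\end{proof}

\subsection{A maximal inequality}

From now on $\|\cdot\|$ denotes the norm of $L^2(\Omega\times\R^d)$, with Lebesgue measure on $\R^d$. Let $G$ belong to this space and vanish for $\xi$ outside a bounded set. Define the random functions
\[
 H_tG(y):=\int\E\big[G(\xi)\ee^{-i\xi\cdot X(t)}\big]\,\ee^{i\xi\cdot(X(t)-y)}\,\dd\xi\qquad(t\in T,\ y\in\R^d).
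\]

\begin{proposition}\label{pr:max}
Let $F\subset T$ satisfy $\vartheta(F)<1/2$, and put $L_F(\e):=\log^k(1/\e)\,\theta_F(\e^5)^{2kv}$. There are $C,\e_0>0$ such that
\[
 \Big\|\sup_{t\in F'}|H_tG|\Big\|^2\le CL_F(\e)\|G\|^2
\]
for all $\e<\e_0$, all countable $F'\subset F$, and all $G$ that vanish for $|\xi|>1/\e$.
\end{proposition}

We shall split the frequencies according to the sizes of the $\psi_j$, and then split $F'$ into cells on which the noise changes little at those frequencies. We treat a single cell first.

For a finite $Q\subset T$ fix a base point $q\in Q$. Let $V_{Q,\xi}\subset L^2(\Pp)$ consist of the variables $\ee^{i\xi\cdot X(q)}U$, where $U\in L^2(\Pp)$ is measurable with respect to $\{M(B):B\subset D(Q)\}$. Let $P_{Q,\xi}$ be the orthogonal projection onto $V_{Q,\xi}$. Put $c_0:=1/(32kC_0v)$.

\begin{lemma}\label{lem:cell}
Let $\lambda_1,\dots,\lambda_k>0$. Suppose that $G$ vanishes off a bounded set $\Lambda$ on which $\psi_j\le\lambda_j$ for all $j$, and that $\lambda_jm_j(D(Q))\le c_0$ for all $j$. Then
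\[
 \Big\|\max_{t\in Q}|H_tG|\Big\|^2\le C_d\int\E|P_{Q,\xi}G(\xi)|^2\,\dd\xi.
\]
\end{lemma}

\begin{proof}
The sets $A_t$ $(t\in Q)$ and $S_j$ cut $D(Q)$ into finitely many pieces. Let $D_l$ be those of positive measure. Put $\Delta_l:=-M(D_l)$ if $D_l\subset A_q$, and $\Delta_l:=M(D_l)$ otherwise. These variables are independent, and almost surely
\[
 X(t)-X(q)=\sum_{l\in B_t}\Delta_l,\qquad B_t:=\{l:D_l\subset A_t\sd A_q\}\qquad(t\in Q).
\]
The family $\{B_t\}$ has VC dimension at most $v$. For $\xi\in\Lambda$ define
\[
 \chi_l:=\E\ee^{i\xi\cdot\Delta_l},\qquad\zeta_l:=\chi_l^{-1}\ee^{i\xi\cdot\Delta_l}-1,\qquad p_l:=1-|\chi_l|^2.
\]
If $D_l\subset S_j$, put $a_l:=4\lambda_jm(D_l)$. Then $\E\zeta_l=0$, and
\begin{equation}\label{eq:a}
 0\le p_l\le\E|\zeta_l|^2=\ee^{2\psi_j(\xi)m(D_l)}-1\le a_l,\qquad
 \sum_la_l\le4kc_0=\frac1{8C_0v}.
\end{equation}
Write $\zeta_I$, $p_I$ and $a_I$ for the products over $l\in I$. For a nonrandom $\gamma\in L^2(\Lambda)$, put
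\[
 U_t\gamma(y):=\sum_{I\subset B_t}\int_\Lambda\gamma(\xi)\zeta_I(\xi)\ee^{-i\xi\cdot y}\,\dd\xi.
\]
We first prove that
\begin{equation}\label{eq:U}
 \Big\|\max_{t\in Q}|U_t\gamma|\Big\|\le2(2\pi)^{d/2}\|\gamma\|.
\end{equation}

Build $\zeta_l'$ from independent copies $\Delta_l'$. Then $\zeta_I$ is the conditional expectation of $\tilde\zeta_I:=\prod_{l\in I}(\zeta_l-\zeta_l')$ given the $\Delta_l$. By Jensen's inequality it suffices to prove \eqref{eq:U} with $\tilde\zeta_I$ in place of $\zeta_I$. Exchanging $\Delta_l$ and $\Delta_l'$ changes the sign of the whole function $\xi\mapsto\zeta_l-\zeta_l'$. So we may further replace $\tilde\zeta_I$ by $\tau_I\tilde\zeta_I$, with independent signs.

Let $f_I(y):=\int_\Lambda\gamma\tilde\zeta_I\ee^{-i\xi\cdot y}\,\dd\xi$. By Plancherel's theorem, $\|f_I\|^2\le(2\pi)^d2^{\#I}a_I\|\gamma\|^2$. Apply Lemma \ref{lem:chaos} for each $y$, conditionally on all the $\Delta_l$ and $\Delta_l'$, and integrate. Since $n!\sum_{\#I=n}a_I\le(\sum_la_l)^n$, we obtain
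\[
 \Big\|\max_{t\in Q}\Big|\sum_{I\subset B_t,\ \#I=n}\tau_If_I\Big|\Big\|^2
 \le(2\pi)^d\Big(2C_0v\sum_la_l\Big)^n\|\gamma\|^2\le(2\pi)^d4^{-n}\|\gamma\|^2.
\]
This holds also for $n=0$. Taking square roots and summing over $n$ proves \eqref{eq:U}.

Now set $\gamma_J(\xi):=\E[G(\xi)\ee^{-i\xi\cdot X(q)}\overline{\zeta_J(\xi)}]$. The variables $\ee^{i\xi\cdot X(q)}\zeta_J$ are orthogonal, lie in $V_{Q,\xi}$, and have squared norms at most $a_J$. Bessel's inequality gives
\begin{equation}\label{eq:Bessel}
 \sum_J|\gamma_J(\xi)|^2/a_J\le\E|P_{Q,\xi}G(\xi)|^2.
\end{equation}
We have the expansions
\[
 \ee^{i\xi\cdot(X(t)-X(q))}=\prod_{l\in B_t}\chi_l\cdot\sum_{I\subset B_t}\zeta_I,\qquad
 \prod_{l\in B_t}|\chi_l|^2=\sum_{K\subset B_t}(-1)^{\#K}p_K.
\]
Use the first for both exponentials in the definition of $H_tG$, and then use the second. The result is
\[
 H_tG(y+X(q))=\sum_{J,K\subset B_t}(-1)^{\#K}\,U_t(p_K\gamma_J)(y).
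\]
Translation of $y$ by $X(q)$ preserves the norm. Therefore \eqref{eq:a}, \eqref{eq:U} and the Cauchy--Schwarz inequality give
\[
 \Big\|\max_{t\in Q}|H_tG|\Big\|\le C\sum_Ka_K\sum_J\|\gamma_J\|
 \le C\Big(\sum_Ka_K\Big)^{3/2}\Big(\sum_J\frac{\|\gamma_J\|^2}{a_J}\Big)^{1/2}.
\]
Since $\sum_Ka_K=\prod_l(1+a_l)\le\ee$, the lemma follows from \eqref{eq:Bessel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:max}]
By monotone convergence we may assume that $F'$ is finite. For $\lambda\in\{2,4,8,\dots\}^k$, let
\[
 \Lambda_\lambda:=\{\xi:|\xi|\le1/\e,\ \ \lambda_j/2\le1+\psi_j(\xi)<\lambda_j\text{ for all }j\}.
\]
Because $\psi_j(\xi)\le C(1+|\xi|^2)$, this set is empty unless all $\lambda_j\le C\e^{-2}$. So there are $O(\log^k(1/\e))$ nonempty sets $\Lambda_\lambda$, and they are disjoint. Put $\Theta:=\theta_F(\e^5)$. By the triangle and Cauchy--Schwarz inequalities, it suffices to prove
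\begin{equation}\label{eq:shell}
 \Big\|\max_{t\in F'}|H_tG|\Big\|^2\le C\Theta^{2kv}\|G\|^2
\end{equation}
when $G$ vanishes off one nonempty $\Lambda_\lambda$.

\emph{The cells.} For small $\e$ we have $\Theta\le\e^{-5/2}$, and hence $r_j:=c_0/(\lambda_j\Theta)\ge\e^5$. By the definition of $\theta_F$, every $Q\subset F'$ satisfies
\begin{equation}\label{eq:D}
 m_j(D(Q))\le\Theta\cdot(r_j\vee\diam_jQ).
\end{equation}
For each $j$ choose a maximal set $F_j\subset F'$ with pairwise $\varrho_j$-distances greater than $r_j/2$. Assign to each $t\in F'$ a point of $F_j$ within $\varrho_j$-distance $r_j/2$. Two points belong to the same \emph{cell} if their assigned points agree for every $j$. By \eqref{eq:D}, each cell $Q$ has $\lambda_jm_j(D(Q))\le c_0$.

Fix a cell $Q$, with base point $q$, and an integer $n\ge1$. Let $Q^*$ be the set of points of $F_j$ within $\varrho_j$-distance $2n/\lambda_j$ of $q$. By \eqref{eq:D}, $m_j(D(Q^*))\le4n\Theta/\lambda_j$. If $\#Q^*\ge2$, apply \eqref{eq:Haussler} to the normalized restriction of $m_j$ to $D(Q^*)$, with $r=c_0/(8n\Theta^2)$. This gives $\#Q^*\le C(n\Theta^2)^v$. Writing $q'$ for the base point of a cell $Q'$, we conclude that
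\begin{equation}\label{eq:count}
 \#\Big\{Q':\max_j\lambda_j\varrho_j(q,q')\le n\Big\}\le C(n\Theta^2)^{kv}.
\end{equation}

\emph{Almost orthogonality.} Fix $\xi\in\Lambda_\lambda$, and let $f\in V_{Q,\xi}$ and $f'\in V_{Q',\xi}$. Put $B:=(A_q\sd A_{q'})\setminus(D(Q)\cup D(Q'))$. The product $f\overline{f'}$ equals
\[
 \exp\big(i\xi\cdot[M(B\cap A_q)-M(B\cap A_{q'})]\big)
\]
times a function of the noise on $D(Q)\cup D(Q')$. The two factors are independent. The mean of the first has modulus $\exp(-\sum_j\psi_j(\xi)m_j(B))$, and
\[
 \psi_j(\xi)m_j(B)\ge(\lambda_j/2-1)\varrho_j(q,q')-2c_0.
\]
Since $\varrho\le m(S)$, it follows that
\[
 |\E f\overline{f'}|\le b_{QQ'}\|f\|_2\|f'\|_2,\qquad
 b_{QQ'}:=C\exp\Big(-\tfrac12\max_j\lambda_j\varrho_j(q,q')\Big).
\]
The matrix $(b_{QQ'})$ is symmetric. By \eqref{eq:count}, its row sums are at most $C\Theta^{2kv}$. Put $f_Q:=P_{Q,\xi}G(\xi)$. Then
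\[
 \sum_Q\|f_Q\|_2^2=\E\Big[\overline{G(\xi)}\sum_Qf_Q\Big]
 \le\|G(\xi)\|_2\Big(C\Theta^{2kv}\sum_Q\|f_Q\|_2^2\Big)^{1/2},
\]
and so
\[
 \sum_Q\E|P_{Q,\xi}G(\xi)|^2\le C\Theta^{2kv}\,\E|G(\xi)|^2.
\]
Finally, $\max_{t\in F'}|H_tG|^2\le\sum_Q\max_{t\in Q}|H_tG|^2$. Lemma \ref{lem:cell} and the last display give \eqref{eq:shell}.
\end{proof}

\subsection{The dimension formulas}

\begin{lemma}\label{lem:cover}
Let $\vartheta(F)<1/2$, and let $\Gamma\subset F\times\R^d$ be bounded. Suppose that $\Gamma$ is countable or that $F=T$. Then almost surely, for all small $\e$,
\[
 \log^{-2}(1/\e)\le\cN_\e(Y(\Gamma))\,Z_\e(\Gamma)\le\log^2(1/\e)\,L_F(\e).
\]
\end{lemma}

\begin{proof}
Let $\Gamma^\e:=\{(t,x+y):(t,x)\in\Gamma,\ |y|\le\e\}$. Let $G_0$ be the element of least norm in the closed convex hull of $\{\phi_z:z\in\Gamma^\e\}$ in $\mathcal H_\e$, and put $Z':=\|G_0\|_{\mathcal H_\e}^2$. Minimality gives
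\[
 \operatorname{Re}\langle G_0,\phi_z\rangle_{\mathcal H_\e}\ge Z'\qquad(z\in\Gamma^\e).
\]
Given a finitely supported $\nu'$ on $\Gamma^\e$, move its atoms back to $\Gamma$. The resulting measure $\nu$ satisfies $\cE_\e(\nu)\le\cE_{3\e}(\nu')$. Lemma \ref{lem:energy} therefore shows that $Z'\ge cZ_\e(\Gamma)>0$.

Put $G:=w_\e G_0$, so that $\|G\|^2\le\e^dZ'$. For $z=(t,x)$, the definition of $H_t$ gives the pathwise identity
\[
 H_tG(Y(z))=\langle G_0,\phi_z\rangle_{\mathcal H_\e}.
\]
If $\Gamma$ is countable, let $F'$ be its projection to $T$. Otherwise let $F':=T_0$; in that case $\sup_{t\in F'}|H_tG|=\sup_{t\in T}|H_tG|$, by Lemma \ref{lem:paths}(i) and dominated convergence. In both cases $H^*:=\sup_{t\in F'}|H_tG|$ is at least $Z'$ on $Y(\Gamma^\e)$. That set contains every $\e$-mesh cube that meets $Y(\Gamma)$. Hence
\[
 \cN_\e(Y(\Gamma))\le\frac1{\e^d(Z')^2}\int H^*(y)^2\,\dd y.
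\]
By Proposition \ref{pr:max}, the right side has mean at most $CL_F(\e)/Z_\e(\Gamma)$.

In the other direction, choose $\nu$ on $\Gamma$ with $\cE_\e(\nu)\le2Z_\e(\Gamma)$. By \eqref{eq:CS}, $1/\cN_\e(Y(\Gamma))$ is dominated by a random variable of mean $\cE_\e(\nu)$.

Take $\e=2^{-n}$. By Markov's inequality and the Borel--Cantelli lemma, each of the two dominating variables is eventually at most $n^{3/2}$ times its mean. For $2^{-n-1}<\e\le2^{-n}$, the quantities $\cN_\e$ and $Z_\e$ are comparable to their values at $2^{-n}$, and $L_F(2^{-n})\le L_F(\e)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: {\rm(a)}]
Lemma \ref{lem:cover} with $F=T$ gives \eqref{eq:scales}. The error term is $o(\log(1/\e))$ because $\vartheta(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: {\rm(b)}]
By $\sigma$-stability we may assume that $\Gamma$ is bounded. Fix $0<\delta<1/2$. By intersecting two countable covers, write $\Gamma=\bigcup_n\Gamma_n$, where
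\[
 \Gamma_n\subset F_n\times\R^d,\qquad\vartheta(F_n)<\delta,\qquad\BDim_\kappa\Gamma_n<\Dim_\kappa\Gamma+\delta.
\]
Let $\Gamma_n'$ be countable and dense in $\Gamma_n$. Lemma \ref{lem:cover} gives
\[
 \dimM\overline{Y(\Gamma_n')}\le\Dim_\kappa\Gamma+(1+10kv)\delta\qquad\text{a.s.}
\]
Since $X$ is bounded, Lemma \ref{lem:paths}(ii) gives $Y(\Gamma_n)\subset\overline{Y(\Gamma_n')}+\cJ$. The group $\cJ$ is countable, so the same bound holds for $\dimp Y(\Gamma)$. Letting $\delta\downarrow0$ proves that $\dimp Y(\Gamma)\le\Dim_\kappa\Gamma$ a.s.

For the reverse inequality, let $0<\gamma<\Dim_\kappa\Gamma$. There is a continuous map $p$ from a Polish space onto $\Gamma$. Remove from that space all open sets $U$ with $\Dim_\kappa p(U)\le\gamma$. Their union is a countable union of such sets. The remaining closed set $\Sigma$ is therefore nonempty, and $\Dim_\kappa p(\Sigma\cap U)>\gamma$ for every open $U$ that meets $\Sigma$. Let $\Sigma_0$ be countable and dense in $\Sigma$. Since closure does not change $\BDim_\kappa$, we have $\BDim_\kappa p(\Sigma_0\cap U)>\gamma$ for all these $U$.

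Write $\tilde Y:=Y\circ p$. For $a\in\Sigma_0$ and rational $r>0$, put
\[
 E(a,r):=\{\tilde Y(b):b\in\Sigma_0,\ \operatorname{dist}(a,b)<r,\ |\tilde Y(b)-\tilde Y(a)|<r\}.
\]
Choose $\e_n\downarrow0$ and finitely supported probability measures $\nu_n$ on $\{b\in\Sigma_0:\operatorname{dist}(a,b)<1/n\}$ with $\cE_{\e_n}(\nu_n\circ p^{-1})\le\e_n^\gamma/n$. Let $\sigma_n:=\nu_n\circ\tilde Y^{-1}$. By continuity in probability and Markov's inequality, with probability tending to one,
\[
 \sigma_n(E(a,r))\ge\tfrac12\qquad\text{and}\qquad(\sigma_n\otimes\sigma_n)\{|x-y|<\e_n\}\le\e_n^\gamma.
\]
Almost surely this happens for infinitely many $n$. By \eqref{eq:CS}, almost surely $\dimM E(a,r)\ge\gamma$ for all such $a$ and $r$.

Let $\mathcal G$ be the closure of $\{(a,\tilde Y(a)):a\in\Sigma_0\}$ in $\Sigma\times\R^d$, and let $E$ be its projection to $\R^d$. Suppose that compact sets $E_n$ cover $E$. By Baire's theorem, some set $\{(a,y)\in\mathcal G:y\in E_n\}$ has nonempty interior in $\mathcal G$. That $E_n$ contains one of the sets $E(a,r)$. Hence $\dimp E\ge\gamma$. Lemma \ref{lem:paths}(ii) gives $E\subset Y(\Gamma)+\cJ$, and so $\dimp Y(\Gamma)\ge\gamma$ a.s. Now let $\gamma\uparrow\Dim_\kappa\Gamma$.
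\end{proof}

\subsection{The counterexamples}

When $D(Q)$ is much larger than the diameter of $Q$, we can choose a jump rate at which each pair of sets is unlikely to be separated by a jump, while many jumps fall in $D(Q)$. The image then has many points that the kernel $\kappa$ does not detect. We arrange this at a sparse sequence of scales.

\begin{proof}[Proof of Theorem \ref{th:main}: {\rm(c)} and {\rm(d)}]
The exponent $\vartheta$ is the maximum of the $k$ exponents computed from the separate measures $m_j$. The same holds for $\vartheta^*$, by common refinement of covers. We put zero noise on all but one part $S_j$, and so may assume that $k=1$. We use only one coordinate of $\R^d$, and so may assume that $d=1$.

Fix $\beta>0$, with $\beta<\vartheta(T)$ in case (c) and $\beta<\vartheta^*(T)$ in case (d). For a closed $\Sigma\subset T$, let $\Sigma'$ be the set of $t\in\Sigma$ such that $\vartheta(\Sigma\cap U)>\beta$ for every neighborhood $U$ of $t$. In case (c) take $\Sigma=T$. Compactness and \eqref{eq:finstab} show that $\Sigma'\ne\varnothing$. In case (d) obtain $\Sigma$ by removing from $T$ all open sets with $\vartheta^*\le\beta$. Then $\sigma$-stability gives $\Sigma'=\Sigma\ne\varnothing$.

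Let $U$ be a neighborhood of a point of $\Sigma'$. There are arbitrarily small $r>0$ and finite sets $Q\subset\Sigma\cap U$ such that
\begin{equation}\label{eq:star}
 \diam Q\le r,\qquad m(D(Q))\ge r^{1-\beta}.
\end{equation}
Indeed, if $h<1$ and $\theta_{\Sigma\cap U}(h)>h^{-\beta}$, then some $Q$ has $m(D(Q))>rh^{-\beta}$, where $r:=h\vee\diam Q$. This implies both \eqref{eq:star} and $r\le m(S)h^\beta$.

\emph{The set.} Start with $r_0:=1/2$ and a one-point set $F_0\subset\Sigma'$. At step $n\ge1$ choose $t_n\in F_{n-1}\cap\Sigma'$. Then choose $r_n$ and $Q_n\subset\Sigma$ satisfying \eqref{eq:star} and
\[
 r_n\le r_{n-1}^6,\qquad\#F_{n-1}+1\le\log(1/r_n),\qquad\varrho(t_n,s)\le r_{n-1}\quad(s\in Q_n).
\]
Fix $q_n\in Q_n$, and put $F_n:=F_{n-1}\cup Q_n$. Let $F_\infty:=\bigcup_nF_n$ and $F:=\overline{F_\infty}$. We schedule the choices so that every point of $F_\infty\cap\Sigma'$ occurs as $t_n$ infinitely often.

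Every point of $F$ is within $\varrho$-distance $\sum_{l\ge n}r_l\le2r_n$ of $F_{n-1}\cup Q_n$. Hence $F$ can be partitioned into at most $\log(1/r_n)$ sets of $\varrho$-diameter at most $6r_n$.

\emph{The noise.} Put $\e_n:=r_n^5$. Let $\Pi^{(n)}$ spread the mass $r_n^{\beta/2-1}$ uniformly over the points $l\e_n$, $1\le l\le\lfloor r_n^{-3}\rfloor$. Let $\eta$ be the union of independent Poisson processes with intensities $m\otimes\Pi^{(n)}$. We say that the points of the $n$th process have \emph{level} $n$. Since $\int x\,\Pi^{(n)}(\dd x)\le r_n$, the formula
\[
 M(B):=\sum_{(u,x)\in\eta}x\1_B(u)
\]
defines a nonnegative L\'evy noise. The sum $R_n$ of all jumps of level greater than $n$ satisfies $\E R_n\le Cr_{n+1}$. Moreover, if $m(B)\le6r_n$, then
\begin{equation}\label{eq:empty}
 \Pp\{B\text{ contains a point of level at most }n\}\le6nr_n^{\beta/2}\longrightarrow0.
\end{equation}

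\emph{The profile vanishes.} Let $r_{n+1}^{1/2}\le\e<r_n^{1/2}$. Then $\Pp\{R_n\ge\e\}\le Cr_{n+1}^{1/2}$. Together with \eqref{eq:empty}, this shows that $\kappa_\e(s,t)\ge1/2$ whenever $\varrho(s,t)\le6r_n$ and $n$ is large. The partition of $F$ and the Cauchy--Schwarz inequality give
\[
 Z_\e(F)\ge\frac1{2\log(1/r_n)}\ge\frac1{4\log(1/\e)}.
\]
Thus $\BDim_\kappa F=\Dim_\kappa F=0$.

\emph{The image is large.} For $u\in D(Q_n)$, let $s(u)$ be the first element of $Q_n$, in a fixed ordering, with $u\in A_{s(u)}\sd A_{q_n}$. Call a point $(u,x)$ of level $n$ \emph{good} if $u\in D(Q_n)$ and no other point of level at most $n$ is located in $A_{s(u)}\sd A_{q_n}$. We claim that, with probability tending to one:
\begin{itemize}
\item[(i)] there are at least $\frac12r_n^{-\beta/2}$ good points;
\item[(ii)] the jumps of level $n$ have distinct sizes;
\item[(iii)] $R_n<\e_n/4$.
\end{itemize}
The number of points of level $n$ located in $D(Q_n)$ is Poisson, with mean $\mu_n\ge r_n^{-\beta/2}$. By the Mecke formula and \eqref{eq:empty}, the expected number of these that are not good is $o(\mu_n)$. This gives (i). The expected number of pairs that violate (ii) is $O(r_n^{-2}\cdot r_n^3)$. The probability that (iii) fails is $O(r_{n+1}/\e_n)=O(r_n)$. The claim follows.

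A good point $(u,x)$ satisfies $|X(s(u))-X(q_n)\mp x|\le R_n$ for one choice of sign. So on (i)--(iii), $X(Q_n)$ contains at least $\frac12\e_n^{-\beta/10}$ points that are more than $\e_n/2$ apart. They all lie within $2r_n^2$ of $X(q_n)$.

Fix $t\in F_\infty\cap\Sigma'$. Along the infinitely many $n$ with $t_n=t$, we have $X(q_n)\to X(t)$ in probability. Events whose probabilities tend to one occur infinitely often almost surely. Hence, almost surely, for all such $t$ and all rational $r>0$,
\begin{equation}\label{eq:local}
 \dimM\{y\in X(F_\infty):|y-X(t)|<r\}\ge\beta/10.
\end{equation}
This proves (c).

In case (d), \eqref{eq:local} holds for every $t\in F_\infty$. Every nonempty relatively open subset of $\overline{X(F_\infty)}$ then has upper Minkowski dimension at least $\beta/10$. By Baire's theorem, $\dimp\overline{X(F_\infty)}\ge\beta/10$. Since $F$ is compact, Lemma \ref{lem:paths}(ii) gives $\overline{X(F_\infty)}\subset X(F)+\cJ$. Therefore $\dimp X(F)\ge\beta/10$ a.s., which proves (d).
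\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AF} R. J. Adler and P. D. Feigin, On the cadlaguity of random measures, \emph{Ann. Probab.} 12 (1984) 615--630.
\bibitem{Alexander} K. S. Alexander, Rates of growth and sample moduli for weighted empirical processes indexed by sets, \emph{Probab. Theory Related Fields} 75 (1987) 379--423.
\bibitem{AG} M. A. Arcones and E. Gin\'e, Limit theorems for $U$-processes, \emph{Ann. Probab.} 21 (1993) 1494--1542.
\bibitem{Balka} R. Balka, Packing dimension of images and graphs of Gaussian random fields with drift, arXiv:1610.06474.
\bibitem{BP} R. F. Bass and R. Pyke, The existence of set-indexed L\'evy processes, \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984) 157--172.
\bibitem{Bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970) 335--402.
\bibitem{Dudley} R. M. Dudley, \emph{Uniform Central Limit Theorems}, Cambridge University Press, 1999.
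\bibitem{DJ} A. Durand and S. Jaffard, Multifractal analysis of L\'evy fields, arXiv:1005.2893.
\bibitem{Falconer} K. J. Falconer, A capacity approach to box and packing dimensions of projections and other images, arXiv:1711.05316.
\bibitem{FH} K. J. Falconer and J. D. Howroyd, Packing dimensions of projections and dimension profiles, \emph{Math. Proc. Cambridge Philos. Soc.} 121 (1997) 269--286.
\bibitem{GK} E. Gin\'e and V. Koltchinskii, Concentration inequalities and asymptotic results for ratio type empirical processes, \emph{Ann. Probab.} 34 (2006) 1143--1216.
\bibitem{Hanneke} S. Hanneke, Theory of disagreement-based active learning, \emph{Found. Trends Mach. Learn.} 7 (2014) 131--309.
\bibitem{Haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995) 217--232.
\bibitem{Howroyd} J. D. Howroyd, Box and packing dimensions of projections and dimension profiles, \emph{Math. Proc. Cambridge Philos. Soc.} 130 (2001) 135--160.
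\bibitem{KSX} D. Khoshnevisan, R. L. Schilling and Y. Xiao, Packing dimension profiles and L\'evy processes, arXiv:1103.2534.
\bibitem{KXa} D. Khoshnevisan and Y. Xiao, Packing dimension of the range of a L\'evy process, \emph{Proc. Amer. Math. Soc.} 136 (2008) 2597--2607.
\bibitem{KXb} D. Khoshnevisan and Y. Xiao, Packing-dimension profiles and fractional Brownian motion, arXiv:0705.0135.
\bibitem{KXZ} D. Khoshnevisan, Y. Xiao and Y. Zhong, Measuring the range of an additive L\'evy process, \emph{Ann. Probab.} 31 (2003) 1097--1141.
\bibitem{SX} N.-R. Shieh and Y. Xiao, Hausdorff and packing dimensions of the images of random fields, \emph{Bernoulli} 16 (2010) 926--952.
\bibitem{Taylor} S. J. Taylor, The use of packing measure in the analysis of random sets, in \emph{Lecture Notes in Math.} 1203, Springer, 1986, 214--222.
\bibitem{Tricot} C. Tricot, Two definitions of fractional dimension, \emph{Math. Proc. Cambridge Philos. Soc.} 91 (1982) 57--74.
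\bibitem{Xiao} Y. Xiao, Packing dimension of the image of fractional Brownian motion, \emph{Statist. Probab. Lett.} 33 (1997) 379--387.
\end{thebibliography}
\end{document}
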